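\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fspe}{\mathfrak{spe}}
\newcommand{\fpsq}{\mathfrak{psq}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
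\newcommand{\ssec}{\subsection*}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Poincar\'e series of invariants]{The Poincar\'e series of the invariant polynomials of simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's theorem says that for a simple Lie algebra $\fg$ and any finite dimensional $\fg$-module $V$, (1) the algebra $S(V^*)^\fg$ is finitely generated, and hence (2) its Poincar\'e series $P_V(t)$ is rational.

For Lie superalgebras (1) already fails for the adjoint module. We prove that, for a basic classical Lie superalgebra $\fg$, statement (2) holds for all $V$ if and only if the defect of $\fg$ is at most 1. If the defect is at least 2, then for every polynomial $p\in\Z[z_1,\dots,z_r]$ there are modules $V$, $V'$ with the same composition factors and an integer $c$ such that
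$$
P_V(t)-P_{V'}(t)=t^c\sum_{\nu\in\N^r,\ p(\nu)=0}t^{\nu_1+\dots+\nu_r}.\eqno{(*)}
$$
So for each such $\fg$ there are transcendental Poincar\'e series, and no algorithm decides whether two modules have the same Poincar\'e series.

Formula $(*)$ is also proved for $\fspe(n)$, $n\geq3$, and $\fpsq(n)$, $n\geq4$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\C$, and $\N=\{0,1,\dots\}$. Throughout, $\fg$ is a simple finite dimensional Lie superalgebra with reductive even part, and $G$ is a connected algebraic supergroup with Lie superalgebra $\fg$ and reductive underlying group $G_\ev$. Unless we say otherwise, a \emph{module} is a finite dimensional representation of $G$. If $\fg_\ev$ is semisimple and $G_\ev$ is simply connected, these are all the finite dimensional $\fg$-modules. We write $\dim$ for the sum of the even and odd dimensions, and set
$$
P_V(t)=\sum_{n\geq0}\dim S^n(V^*)^\fg\,t^n .
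$$

\ssec{0.1. Lie algebras}
Three facts make the invariant theory of a simple Lie algebra a finite problem.

1) The algebra $S(V^*)^\fg$ is finitely generated.

2) The series $P_V$ is rational, and its denominator is a product of binomials $1-t^a$.

3) The Molien--Weyl integral computes $P_V$ from the character of $V$. In particular, one can decide whether $P_V=P_{V'}$.

All three rest on complete reducibility.

\ssec{0.2. Lie superalgebras}
Complete reducibility holds only for Lie algebras and for $\fosp(1|2n)$. Sergeev \cite{S1} extended Chevalley's restriction theorem to simple Lie superalgebras. He noted that, apart from $\fosp(1|2n)$, the resulting algebras are not noetherian, and he asked for their Poincar\'e series. Thus 1) is lost. It is natural to hope that the invariants of every module can still be counted, that is, that 2) and some form of 3) survive. We determine when 2) does.

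Recall that $\fg$ is \emph{basic} if it has an even nondegenerate invariant form. Its \emph{defect} is then the largest number of linearly independent, mutually orthogonal isotropic roots.

\ssec{0.3. Earlier results}
As far as we know, previous work concerns particular modules. For the adjoint module see \cite{S1} and the papers of Berezin and Kac cited there; for $\fgl(m|n)$ the series is computed in \cite{OZ}. Invariants of vectors and covectors are treated in \cite{S2}, \cite{LZ}. Molien--Weyl formulas for adjoint and vector variables of unitary supergroups are discussed in \cite[\S5.2]{BG}. We know of no earlier result on the rationality of $P_V$ for all $V$ when the modules are not completely reducible.

Several ideas used below are borrowed. Anick \cite{An} encoded Diophantine equations in the Hilbert series of finitely presented noncommutative algebras. Building modules from cohomology classes goes back to Carlson \cite{Ca}, and the cohomology rings we need were computed by Boe, Kujawa and Nakano \cite{BKN}. The complex in sec.~2.6 is a form of Higman's linearization trick. In defect 1 we use the splitting theorem of Serganova and Sherman \cite{SS1} and the correspondence of \cite{BGG}. Proposition 3.3 is a form of the Green correspondence of Entova-Aizenbud, Serganova and Sherman \cite{ESS}; we prove the form we need by the localization method of \cite{SS2}.

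\ssec{0.4. Main results}

\begin{stm}{0.4.1. Theorem (Main Theorem)}
Let $\fg$ be basic.

{\em(i)} If the defect is $0$, then $S(V^*)^\fg$ is finitely generated for every $V$.

{\em(ii)} If the defect is $1$, then for every $V$ the series $P_V$ is rational, and its denominator is a product of binomials $1-t^a$.

{\em(iii)} If the defect is at least $2$, then for some $V$ the series $P_V$ has the unit circle as its natural boundary. In particular, it is not algebraic and satisfies no linear differential equation with polynomial coefficients.
\end{stm}

Part (i) is Hilbert's argument and is included for completeness. Part (ii) concerns
$$
\fsl(n|1),\quad \fosp(m|2)\ (m\geq2),\quad \fosp(2|2n),\quad \fosp(3|2n),\quad \fosp_\alpha(4|2),\quad \mathfrak{ag}_2,\quad \mathfrak{ab}_3 .
$$
Part (iii) follows from a more precise statement. Consider the list
$$
\begin{gathered}
\fsl(m|n)\ (m>n\geq2),\quad \fpsl(n|n)\ (n\geq2),\quad \fosp(m|2n)\ (m\geq4,\ n\geq2),\\
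\fspe(n)\ (n\geq3),\quad \fpsq(n)\ (n\geq4).
\end{gathered}\eqno{(0.1)}
$$
Its first line consists of all basic Lie superalgebras of defect at least 2.

\begin{stm}{0.4.2. Theorem}
Let $\fg$ be in the list $(0.1)$. From any $p\in\Z[z_1,\dots,z_r]$ one can effectively construct modules $V$, $V'$ with the same composition factors, and an integer $c$, such that
$$
P_V(t)-P_{V'}(t)=t^c\sum_{\nu\in\N^r,\ p(\nu)=0}t^{|\nu|},\qquad |\nu|=\nu_1+\dots+\nu_r.
$$
\end{stm}

For $p=z_1-z_2^2$ the sum is $\sum_k t^{k^2+k}$, so at least one of $P_V$, $P_{V'}$ is not rational. Its coefficients are integers of polynomial growth, so the P\'olya--Carlson theorem gives 0.4.1(iii), for the whole list $(0.1)$. The unsolvability of Hilbert's tenth problem \cite{Ma} gives the following.

\begin{stm}{0.4.3. Corollary}
Fix $\fg$ in the list $(0.1)$. No algorithm decides, for two modules given by matrices, whether $P_V=P_{V'}$. Hence no computable function of $\dim V$ and $\dim V'$ bounds the first degree in which two distinct series differ.
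\end{stm}

Here the matrices have entries in a fixed finitely generated subfield of $\C$.

\begin{stm}{0.4.4. Problem}
The only simple Lie superalgebra with reductive even part not covered above is $\fpsq(3)$. Decide whether all its series $P_V$ are rational. Do the same for the vectorial Lie superalgebras with nonreductive even part, which are not treated here.
\end{stm}

Theorem 0.4.2 is proved in \S2 and Theorem 0.4.1(ii) in \S3. These two sections are independent.

\section*{\S1. Preliminaries}

\ssec{1.1. Complexes}
The category of modules has enough projectives, and projective modules are the same as injective ones. They remain projective after tensoring with any module, and after restriction to a subgroup with reductive even part \cite{Se}, \cite{SS1}.

Our complexes have \emph{odd} differentials of degree 1, and the sign rule refers to parity only. The change of parity $\Pi$ does not affect any dimension computed below. Let $\cD$ be the bounded derived category of modules. An object is \emph{perfect} if it is isomorphic to a bounded complex of projectives.

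Symmetric powers are direct summands of tensor powers, so they are defined on $\cD$. If $C\to C'\to C''$ is a distinguished triangle, then $S^nC'$ has a filtration with factors $S^{n-j}C\otimes S^jC''$, starting with $S^nC$. The class $[S^nC]$ in the Grothendieck group depends only on $[C]$.

\ssec{1.2. Cohomology}
Let $A$ be the de Rham complex of the purely odd affine superspace $G/G_\ev$. It is a supercommutative differential graded (dg) algebra. Its terms are finite dimensional injective modules, and it is a resolution of $\C$. Moreover
$$
R:=A^G=S(\fg_\od^*)^{G_\ev},
$$
where $R$ is purely even and has zero differential \cite[\S2.5]{BKN}. The dual complex $A^*$ is a projective resolution of $\C$.

For $C\in\cD$ set
$$
H^i(C)=H^i\big((A\otimes C)^G\big),\qquad H_{(i)}(C)=H^i\big((A^*\otimes C)^G\big).
$$
The first groups vanish for $i\ll0$ and the second for $i\gg0$. The composition $A^*\to\C\to A$ gives maps $\Nm^i\colon H_{(i)}(C)\to H^i(C)$. The cohomology of its cone is the Tate cohomology $\hat H^i(C)$, which vanishes for perfect $C$. For a subgroup $F\subset G$ we write $H^i(F;C)$ for the cohomology of $F$, and put
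$$
\chi_k(F;C)=\sum_{i\leq k}(-1)^i\dim H^i(F;C).
$$
For perfect $P$, let $\chi(P)=\sum(-1)^i\dim(P^i)^G$. Finally, set
$$
\mu(C)=\sum_{i\leq0}(-1)^i\dim H^i(C)+\sum_{i\geq2}(-1)^i\dim H_{(i)}(C)-\rk\Nm^1 .\eqno{(1.1)}
$$

\begin{stm}{1.3. Lemma}
{\em(i)} $\mu(M)=\dim M^G$ for a module $M$.

{\em(ii)} If $C\to C'\to P$ is a distinguished triangle and $P$ is perfect, then $\mu(C')=\mu(C)+\chi(P)$.

{\em(iii)} There is a natural isomorphism $H_{(i)}(C)\cong H^{-i}(C^*)^*$.
\end{stm}

\begin{proof}
(i) is clear. The long exact sequence of the cone gives
$$
\dim\hat H^i=\dim H^i-\rk\Nm^i+\dim H_{(i+1)}-\rk\Nm^{i+1}.
$$
Summing over $1\leq i\leq k$ we get, for large $k$,
$$
\mu(C)=\chi_k(G;C)-\sum_{i=1}^k(-1)^i\dim\hat H^i(C).
$$
On passing from $C$ to $C'$ the last sum does not change, and $\chi_k$ increases by $\chi(P)$ for large $k$. This proves (ii).

The socle of the projective cover of $\C$ is one-dimensional \cite[\S9]{Se}, hence trivial up to parity because $\fg=[\fg,\fg]$. So, on projective modules, the invariants and the coinvariants are naturally isomorphic functors: each is the multiplicity space of this projective cover. Therefore $(A^*\otimes C)^G\cong((A\otimes C^*)^G)^*$, which gives (iii).
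\end{proof}

\ssec{1.4. Piecewise quasi-polynomials}
A function on $\Z^r$ is a \emph{piecewise quasi-polynomial} (PQP) if it is polynomial on each part of a finite partition of $\Z^r$ into sets defined by linear inequalities and congruences. Sums, products and affine substitutions preserve this class. We need three more standard properties.

(a) A function on $\N^r$ is a PQP if and only if its generating series is a polynomial divided by a product of binomials $1-t^a$, $a\in\N^r\setminus0$ \cite{Wo}.

(b) If $f(\gamma,k)$ is a PQP which, for each $\gamma$, vanishes for almost all $k$, then $\sum_kf(\gamma,k)$ is a PQP.

(c) If $f(\gamma,k)$ is a PQP, $j\in\N$, and $\lim_{k\to\infty}k^{-j}f(\gamma,k)$ exists for each $\gamma$, then the limit is a PQP.

For (b) and (c), use the cell decomposition \cite{Cl} to make $f$ polynomial on cells in which $k$ runs over an arithmetic progression with affine or infinite endpoints. In (b), unbounded cells contribute nothing and bounded ones give sums of polynomials over progressions. In (c), the limit is the coefficient of $k^j$ on a cell unbounded from above.

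\section*{\S2. Diophantine equations and invariant polynomials}

In this section $\fg$ is in the list $(0.1)$. We first transfer the problem to complexes over $R$, and then solve it there.

\ssec{2.1. From $R$ to $G$}
By \cite[\S8.8]{BKN}, $R=\C[c_1,\dots,c_d]$ is a polynomial ring, with generators of the following degrees $d_i$:
$$
\begin{array}{ll}
\fsl(m|n),\ m>n&2,4,\dots,2n\\
\fpsl(n|n)&2,4,\dots,2n-2,\ n,\ n\\
\fosp(2m+1|2n)&4,8,\dots,4\min(m,n)\\
\fosp(2m|2n),\ m>n&4,8,\dots,4n\\
\fosp(2m|2n),\ m\leq n&4,8,\dots,4(m-1),\ 2m\\
\fspe(2l+1)&4,8,\dots,4l,\ 2l+1\\
\fspe(2l)&4,8,\dots,4(l-1),\ l,\ 2l\\
\fpsq(n)&2,3,\dots,n.
\end{array}
$$
Put $\sigma=\sum(d_i-1)$. In all our cases $d\geq2$ and $\sigma\geq2$.

Call a dg $R$-module \emph{finite} if it has a finite filtration whose factors are shifts of $R$ or $\Pi R$. Call it \emph{small} if, in addition, its cohomology is finite dimensional. The main examples of finite modules are bounded complexes of finitely generated graded free $R$-modules. A generator of such a complex has a \emph{position} in the complex and an \emph{internal degree}. Its \emph{degree} is their sum, and its parity is that of the position.

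For finite $Z$ set $\Phi Z=A\otimes_RZ$. This is a bounded below complex of projectives, filtered by shifts of $A$, so it defines an object of $\cD$. We have
$$
H^i(\Phi Z)=H^i(Z),\qquad S^n(\Phi Z)\cong\Phi(S^n_RZ),\qquad(\Phi Z)^*\cong\Phi\Hom_R(Z,R).\eqno{(2.1)}
$$
The first formula holds because $A^G=R$. The other two are given by the multiplication in $A$. The resulting maps are quasi-isomorphisms for $Z=R$, since $A^{\otimes n}\to A$ is one, and the general case follows from the filtration.

\begin{stm}{2.2. Proposition}
To each finite $Z$ one can effectively assign a module $V(Z)$ so that its composition factors and the numbers
$$
\dim\big(S^nV(Z)\big)^G-\mu\big(\Phi(S^n_RZ)\big)
$$
depend only on the degrees and parities of the generators of $Z$, and not on the differential.
\end{stm}

\begin{proof}
Take $k\geq1$ greater than the degrees of all generators. Then $B=\Phi Z$ is exact in degrees $\geq k$. Let $Y$ be its module of cocycles of degree $k$, and let $B^{<k}$ be the perfect complex formed by its terms of degree $<k$. We have a triangle
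$$
Y[-k]\to B\to B^{<k}.
$$
The terms of $B^{<k}$ and the class $[B]$ do not depend on the differential of $Z$. Hence neither does $[Y]$.

Truncating $A^*$ gives a triangle $\C[-k]\to\Omega\to P$, where $\Omega$ is a $k$-th syzygy of $\C$ and $P$ is perfect. Set $V(Z)=Y\otimes\Omega$. We get a second triangle
$$
Y[-k]\to V(Z)\to Y\otimes P .
$$
The terms of $Y\otimes P$ depend only on $[Y]$, since tensoring with a projective module splits all extensions.

Write either triangle as $Y[-k]\to C'\to P'$. By sec.~1.1 and Lemma 1.3(ii),
$$
\mu(S^nC')-\mu(S^n(Y[-k]))=\sum_{j=1}^n\chi\big(S^{n-j}(Y[-k])\otimes S^jP'\big).
$$
The right side depends only on $[Y]$ and on the terms of $P'$. Subtract the two equalities and apply Lemma 1.3(i) and $(2.1)$.
\end{proof}

\begin{stm}{2.3. Lemma}
There is an element $\omega\in R$, zero or homogeneous of degree $\sigma$, such that for every small $Z$
$$
\mu(\Phi Z)=\sum_{i\leq0}(-1)^i\dim H^i(Z)+\sum_{i\geq2}(-1)^i\dim H^{i-\sigma}(Z)-\rk\big(\omega\colon H^{1-\sigma}(Z)\to H^1(Z)\big).
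$$
\end{stm}

\begin{proof}
Lemma 1.3(iii), formula $(2.1)$ and local duality over $R$ give natural isomorphisms
$$
H_{(i)}(\Phi Z)\cong H^{-i}(\Hom_R(Z,R))^*\cong H^{i-\sigma}(Z).
$$
So $\Nm^1$ is a natural transformation $H^{1-\sigma}\to H^1$ of functors on small dg modules.

Let $Z_M$ be the Koszul complex of $c_1^M,\dots,c_d^M$, shifted so that the generator $1$ has degree $1-\sigma$. For large $M$ we have $\Nm^1(1)=\omega\cdot1$ for a unique $\omega\in R$ of degree $\sigma$. The maps $Z_{M+1}\to Z_M$ show that $\omega$ does not depend on $M$.

If $Z$ is small, every homogeneous class in $H^{1-\sigma}(Z)$ is the image of $1$ under a map from $Z_M$ or $\Pi Z_M$ to $Z$, for large $M$. Indeed, the other generators of $Z_M$ have large degrees, in which $Z$ has no cohomology, so there are no obstructions. By naturality $\Nm^1$ is multiplication by $\omega$. Now apply $(1.1)$.
\end{proof}

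\begin{stm}{2.4. Lemma}
The ring $\bar R=R/(\omega)$ has Krull dimension at least $2$.
\end{stm}

\begin{proof}
This is clear if $d\geq3$. If $d=2$, we show that $\omega=0$.

\underline{$\fg=\fosp(m|2n)$}. The degrees are $(4,4)$ or $(4,8)$, so $\sigma=6$ or $10$. There are no nonzero elements of these degrees in $R$.

\underline{$\fg=\fspe(3)$}. The degrees are $(4,3)$ and $\sigma=5$; the same argument applies.

\underline{$\fg=\fsl(m|2)$}. Let $F\subset G$ be the connected subgroup corresponding to the block diagonal subalgebra $\ff=\fsl(1|1)\oplus\fsl(1|1)$. Since $\ff_\ev$ is central in $\ff$, we have
$$
H^*(F;\C)=S(\ff_\od^*)=\C[x_1,y_1,x_2,y_2].
$$
The generators $c_1,c_2$ can be chosen to restrict to the coprime polynomials $x_1y_1+x_2y_2$ and $x_1y_1x_2y_2$. Restricting forms from $G/G_\ev$ to $F/F_\ev$, we see that $H^*(F;\Phi Z_M)$ is a shift of $S(\ff_\od^*)/(c_1^M,c_2^M)$. This is a complete intersection of dimension 2, so it has no nonzero finite dimensional ideals.

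The class $\omega\cdot1$ lies in the image of $\Nm^1$, so it comes from the cohomology of a perfect complex. Its restriction to $F$ therefore generates a finite dimensional ideal, and so vanishes. Taking $M$ large, we get $\omega|_{\ff_\od}=0$. Since $R\to S(\ff_\od^*)$ is injective, $\omega=0$.
\end{proof}

Fix homogeneous $a,b\in R$ of the same positive degree that are algebraically independent in $\bar R$.

\ssec{2.5. The complex $K$}
Let $p\in\Z[z_1,\dots,z_r]$. Replacing $p$ by $p^2+z_{r+1}^2$ if necessary, we may assume that $r=2s$. Fix an integer $q\geq\max(1,\deg p)$.

Label the $2sq$ monomials $a^{2i}b^{2(2sq-1-i)}$, $0\leq i<2sq$, as $g_{jk}$ and $g'_{jk}$, where $1\leq j\leq s$ and $1\leq k\leq q$. The elements
$$
ag_{jk},\quad bg_{jk},\quad bg'_{jk},\quad -ag'_{jk}\eqno{(2.2)}
$$
are, up to sign, distinct monomials in $a,b$ of the same degree. So they are linearly independent in $\bar R$. Let $D$ be their degree in $R$.

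Let $K$ be the complex of free $R$-modules with the following generators:
$$
\begin{array}{lcc}
&\text{position}&\text{internal degree}\\
\xi_1,\dots,\xi_q&-1&D\\
z_1,\dots,z_r&0&0\\
\eta_1,\dots,\eta_q&1&-D.
\end{array}
$$
Its differential is given by $\delta\eta_k=0$ and
$$
\delta\xi_k=\sum_jg_{jk}(az_{2j-1}+bz_{2j}),\qquad
\delta z_{2j-1}=b\sum_kg'_{jk}\eta_k,\qquad
\delta z_{2j}=-a\sum_kg'_{jk}\eta_k .
$$
Clearly, $\delta^2=0$. We have $S_RK=R\otimes\cS$, where $\cS=\C[z]\otimes\Lambda(\xi,\eta)$. The differential of $S_RK$ is $\sum_\iota m_\iota Q_\iota$, where the $m_\iota$ are the elements $(2.2)$ and the $Q_\iota$ are the operators
$$
z_j\partial_{\xi_k},\qquad \eta_k\partial_{z_j}\qquad(1\leq j\leq r,\ 1\leq k\leq q).
$$
For a word $w=\iota_1\dots\iota_l$ put $Q_w=Q_{\iota_1}\cdots Q_{\iota_l}$.

For $Q=z_j\partial_{\xi_k}$ and $Q'=\eta_k\partial_{z_j}$ we have
$$
QQ'+Q'Q=\eta_k\partial_{\xi_k},\qquad -QQ'=\eta_k\partial_{\xi_k}\cdot z_j\partial_{z_j}.
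$$
All the operators on the right commute, and $\deg p\leq q$. Hence there are integers $\lambda_w$ such that
$$
u_p:=\prod_{k=1}^q\eta_k\partial_{\xi_k}\cdot p(z_1\partial_{z_1},\dots,z_r\partial_{z_r})=\sum_{|w|=2q}\lambda_wQ_w .
$$
The operator $u_p$ sends $z^\nu\xi_1\cdots\xi_q$ to $\pm p(\nu)z^\nu\eta_1\cdots\eta_q$, and it kills all other monomials.

\ssec{2.6. The complex $X_p$}
We now construct a finite dimensional complex of graded $\bar R$-modules which detects $u_p$. As a vector space,
$$
X_p=\bigoplus_{0\leq|w|<2q}\bar R_{<D}\,v_w\ \oplus\bigoplus_{1\leq|w|<2q}\C s_w\ \oplus\ \C s_* .
$$
The elements $v_w$ and $s_w$ have internal degree $|w|D-q(D-1)$, and positions $-|w|$ and $1-|w|$, respectively. The element $s_*$ has the position and internal degree that $s_w$ would have for $|w|=2q$.

Elements of positive degree of $\bar R$ kill all $s_w$ and $s_*$. They act on $\bar R_{<D}v_w$ by multiplication, with the following rules for products of degree $\geq D$:
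$$
m_\iota v_w=\begin{cases}s_{\iota w}&\text{if }|w|<2q-1,\\ \lambda_{\iota w}s_*&\text{if }|w|=2q-1,\end{cases}
$$
while $v_w$ is killed by $\bar R_{>D}$ and by a fixed complement to the span of the $m_\iota$ in $\bar R_D$. The differential sends $v_w$ to $s_w$ for $w\neq\emptyset$, and vanishes on $v_\emptyset$ and on all components of the form $\bar R_iv_w$ $(i>0)$, $\C s_w$, $\C s_*$. It is $R$-linear.

Let $X_1$ be the same complex for the constant polynomial $1$, with the same $r$ and $q$. It has the same underlying bigraded space as $X_p$. Let $\theta_n$ be the number of $\nu\in\N^r$ with $|\nu|=n$ and $p(\nu)=0$.

\begin{stm}{2.7. Lemma}
The difference
$$
\dim H^i(X_p\otimes_RS_R^nK)-\dim H^i(X_1\otimes_RS_R^nK)
$$
is $\theta_{n-q}$ for $i=0,1$, and is $0$ for all other $i$.
\end{stm}

\begin{proof}
We have $X_p\otimes_RS_RK=X_p\otimes\cS$. The components $\bar R_iv_w\otimes\cS$ with $0<i<D$ form a direct summand with zero differential, which does not depend on $p$. On the remaining part the only nonzero differentials are
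$$
v_w\otimes f\longmapsto s_w\otimes f+(-1)^{|w|}\sum_\iota m_\iota v_w\otimes Q_\iota f,
$$
where $s_\emptyset=0$. Cancel $v_w\otimes\cS$ against $s_w\otimes\cS$ for all $w\neq\emptyset$. This amounts to putting $f_{\iota w}=-(-1)^{|w|}Q_\iota f_w$ in $\sum v_w\otimes f_w$. What is left is the two-term complex
$$
\pm u_p\colon v_\emptyset\otimes\cS\longrightarrow s_*\otimes\cS .
$$
In comparison with $u_1$, each solution $\nu$ of $p(\nu)=0$ adds $v_\emptyset\otimes z^\nu\xi_1\cdots\xi_q$ to the kernel and $s_*\otimes z^\nu\eta_1\cdots\eta_q$ to the cokernel. These elements have degrees $0$ and $1$, and polynomial degree $|\nu|+q$.
\end{proof}

\ssec{2.8. Proof of Theorem 0.4.2}
Let $\tilde X_p=R\otimes\Lambda(\C^d)\otimes X_p$ be the Koszul resolution of $X_p$, built on the operators $c_i\otimes1-1\otimes c_i$. It is a small complex of graded free modules, and its bigraded space of generators does not depend on $p$.

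Choose $\beta\geq0$ so that all generators of $\tilde X_p$ and of $S_RK$ have degrees $\geq-\beta$. This is possible because the $z_j$ have degree 0 and the other variables are odd. Put $\ell=3\beta+2$, and let $\langle\ell\rangle$ denote raising all internal degrees by $\ell$. Let $\tau$ be an odd free generator of position 1 and degree $-\ell$. Set
$$
Z_p=K\oplus\tilde X_p\langle\ell\rangle\oplus R\tau .
$$
Then $S^n_RZ_p$ is the direct sum of the complexes
$$
T_p(n',m,\varepsilon)=S_R^{n'}K\otimes_RS_R^m(\tilde X_p\langle\ell\rangle)\,\tau^\varepsilon,\qquad n'+m+\varepsilon=n,\quad\varepsilon\in\{0,1\}.
$$
They are small for $m\geq1$. We compare $\mu(\Phi T_p)$ with $\mu(\Phi T_1)$.

\underline{$m=0$}. The two complexes coincide.

\underline{$m>\varepsilon$}. Here $m+1\leq3(m-\varepsilon)$. So all generators have degrees at least $\ell(m-\varepsilon)-\beta(m+1)\geq2$, and $H^i(T_p)=0$ for $i\leq1$. By Lemma 2.3,
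$$
\mu(\Phi T_p)=(-1)^\sigma\sum_i(-1)^i\dim H^i(T_p).
$$
To compute the last sum, take the alternating sum over positions of the Hilbert series of the terms of $T_p$. This is a Laurent polynomial, and the sum is its value at $-1$. It depends only on the bigraded space of generators, hence not on $p$.

\underline{$m=\varepsilon=1$}. Up to parity, $T_p$ is quasi-isomorphic to $X_p\otimes_RS_R^{n-2}K$. Since $\omega X_p=0$, the last term in Lemma 2.3 vanishes. By Lemma 2.7 the first sum for $T_p$ exceeds that for $T_1$ by $\theta_{n-q-2}$. The second sums are equal: since $\sigma\geq2$, they contain both $H^0$ and $H^1$, with opposite signs.

The complexes $Z_p$ and $Z_1$ have the same generators. So Proposition 2.2 gives
$$
\dim\big(S^nV(Z_p)\big)^G-\dim\big(S^nV(Z_1)\big)^G=\theta_{n-q-2}.
$$
Take $V=V(Z_p)^*$, $V'=V(Z_1)^*$ and $c=q+2$.

Once $\fg$, $\omega$, $a$ and $b$ are fixed, every step is finite dimensional linear algebra over a fixed finitely generated subfield of $\C$. Hence the construction is effective. \qed

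\section*{\S3. Lie superalgebras of defect 1}

In this section $\fg$ is basic of defect 1. Replacing $V$ by $V^*$, we must show that $n\mapsto\dim(S^nV)^G$ is a PQP. We first treat a subgroup $N$ close to $GL(1|1)$, and then compute the difference between the invariants of $N$ and those of $G$.

\ssec{3.1. The subgroup $N$}
Let $T\subset G_\ev$ be a maximal torus and $\alpha$ an isotropic root. Choose nonzero $e\in\fg_\alpha$ and $f\in\fg_{-\alpha}$, and put
$$
h=[e,f],\qquad U=\C e\oplus\C f,\qquad\fs=\C h\oplus U\cong\fsl(1|1).
$$
Let $\fl$ be the centralizer of $h$. By inspection of the root systems (cf.\ \cite[\S3.1]{ESS}), $\fl=\operatorname{Lie}T+\fs+\fg'$, where $\fg'$ commutes with $\fs$. Here $\fg'$ is a semisimple Lie algebra, possibly zero, except that $\fg'=\fosp(1|2n-2)$ for $\fg=\fosp(3|2n)$. The square of a nonzero element of $\fg'_\od$ is a nonzero nilpotent. So $U$ is the set of elements of $\fl_\od$ with semisimple square.

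Let $N$ be the normalizer of $\fs$ in $G$ and $L$ its identity component; then $\operatorname{Lie}L=\fl$. The group $N_\ev$ preserves the pair of lines $\C e$, $\C f$ and the invariant skew form on $U$. In particular, it acts on $U$ through $SL(U)$. Let $H\subset N$ be the subgroup with $H_\ev=N_\ev$ and odd part $\fg'_\od$. All $H$-modules are completely reducible. Below, $S^iU$ and $\Lambda=\Lambda(U)$ are the ordinary symmetric power and exterior algebra of a two-dimensional space.

Any $N$-module $M$ is the direct sum of $M^h=\ker h$ and the sum of the other eigenspaces of $h$. The second summand is projective, because $ef+fe$ is invertible on it. The first is an $H$-equivariant $\Lambda$-module, and it is projective if and only if it is free over $\Lambda$. The groups $H^i(N;M)$ are computed by the complex
$$
(S^iU^*\otimes M^h)^H,\qquad\text{with differential } e^*\otimes e+f^*\otimes f.\eqno{(3.1)}
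$$

\begin{stm}{3.2. Proposition}
Let $Y,V_1,V_2$ be $N$-modules, and for $n=(n_1,n_2)$ let $M_n=Y\otimes S^{n_1}V_1\otimes S^{n_2}V_2$. Then $\dim H^i(N;M_n)$ is a PQP in $(n,i)$. The same holds for $L$ in place of $N$.
\end{stm}

\begin{proof}
The proof is the same for $N$ and $L$. Call a family of virtual $H$-modules, indexed by $\gamma\in\Z^r$, \emph{admissible} if it is a finite sum of families
$$
\sum_\nu c(\gamma,\nu)\,[B_0\otimes S^{\nu_1}B_1\otimes\dots\otimes S^{\nu_s}B_s].
$$
Here the $B_j$ are $H$-modules, and $c$ is a PQP which, for each $\gamma$, vanishes for almost all $\nu$. Hilbert's finiteness argument applies to $H$. So by 1.4(a),(b), the dimension of the $H$-invariants of an admissible family is a PQP in $\gamma$.

\underline{Step 1: the projective part}. We have
$$
M_n=(Y^h\otimes S^{n_1}V_1^h\otimes S^{n_2}V_2^h)\oplus P_n ,
$$
where the $P_n$ are projective and form an admissible family. Write $P_n^h=\Lambda\otimes F_n$; then $\dim P_n^N=\dim F_n^H$. The Clebsch--Gordan rule gives
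$$
[\Lambda]\sum_{i=0}^k(-1)^i(k+1-i)[S^iU]=(k+2)+(-1)^k[S^{k+1}U].
$$
The weights of $T$ on $S^{k+1}U$ are distinct, so $\dim(S^{k+1}U\otimes F_n)^H\leq\dim F_n$. Therefore
$$
\dim P_n^N=\lim_{k\to\infty}\frac1k\sum_{i=0}^k(-1)^i(k+1-i)\dim(S^iU\otimes P_n)^H,
$$
which is a PQP by 1.4(c). Thus we may assume that $h$ acts by zero on $Y,V_1,V_2$.

\underline{Step 2: a grading}. An equivariant $\Lambda$-module is the sum of a free module and a module killed by $ef$. Both admit $H$-invariant gradings in which $e$ and $f$ have degree 1. Choose such gradings on $Y,V_1,V_2$. The complex $(3.1)$ for $M_n$ becomes bigraded, with terms $C^i_m$ and cohomology $H^i_m$, where $m$ is the degree in $M_n$. Taking Euler characteristics gives
$$
\dim H^0_m=\sum_{i\geq0}(-1)^i\dim C^i_{m+i}-\sum_{i\geq1}(-1)^i\dim H^i_{m+i},
$$
and both sums are finite. So it suffices to show that $\dim H^i_m$ is a PQP in $(n,i,m)$ for $i\geq1$.

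\underline{Step 3: the projective line}. Following \cite{BGG}, assign to a graded module $M$ the complex $\tilde M$ of $H$-equivariant sheaves on $\PP^1=\PP(U)$ that has $M_j\otimes\cO(j)$ in position $j$, with differential $e^*\otimes e+f^*\otimes f$. This functor commutes with tensor products and symmetric powers. Since $H^1(\cO(k))=0$ for $k\geq-1$, the hypercohomology spectral sequence gives
$$
H^i_m=\mathbb H^m\big(\PP^1,\tilde M_n(i-m)\big)^H\qquad\text{for }i\geq1.\eqno{(3.2)}
$$

The category of equivariant coherent sheaves on $\PP^1$ has homological dimension 1. So each of $\tilde Y,\tilde V_1,\tilde V_2$ is a direct sum of shifts of sheaves. Such a sheaf is a direct sum of a torsion sheaf and bundles $B\otimes\cO(k)$, where $B$ is an $H$-module: the torsion and Harder--Narasimhan filtrations split equivariantly. The torsion part is $T$-equivariant, so it is supported on $\{0,\infty\}$. Expand $\tilde M_n$ according to these decompositions.

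A term involving only bundles is a tensor product of symmetric powers of the modules $B$ with a line bundle. The degree of this line bundle and the position of the term are affine functions of the exponents. Since $H^0(\cO(k))=S^kU^*$ and $H^1(\cO(k))=S^{-k-2}U$, these terms contribute an admissible family to $(3.2)$.

The remaining terms are supported on $\{0,\infty\}$. Their contribution is a sum over the $H$-orbits in this set, of the invariants of the stabilizer in the cohomology of the stalk. Consider the point $0$ with affine coordinate $z$, and replace $H$ by the stabilizer. It acts on $z$, and on the fiber of $\cO(1)$, by characters.

A torsion sheaf at $0$ is a direct sum of sheaves $B\otimes\C[z]/(z^j)$. Resolve each of them as $(\C[z]\otimes(B'\oplus B),\,z^j\partial)$, where $B'$ is $\Pi B$ twisted by a character and $\partial\colon B'\to B$ is the identity of the underlying spaces. The positive symmetric powers of this resolution form the complex $(\C[z]\otimes S^{>0}(B'\oplus B),\,z^j\partial)$, in which $\partial$ is the Koszul differential and is exact.

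So each remaining term is a tensor product, over $\C[z]$, of a free module with zero differential and a nonempty collection of complexes $(\C[z]\otimes E_\kappa,\,z^{j_\kappa}\partial_\kappa)$ with $\partial_\kappa$ exact. Choose $\kappa$ with the least $j_\kappa$. That factor is quasi-isomorphic to $\ker\partial_\kappa\otimes\C[z]/(z^{j_\kappa})$, and the other differentials vanish modulo $z^{j_\kappa}$. Hence the cohomology of the product is the tensor product of $\ker\partial_\kappa$, $\C[z]/(z^{j_\kappa})$, the other $E_{\kappa'}$, and the generators of the free factor. By exactness, each graded component of $\ker\partial_\kappa$ is an alternating sum of graded components of $E_\kappa$, twisted by powers of a character. So this contribution is also admissible.
\end{proof}

\begin{stm}{3.3. Proposition}
We have $\C[G/N]=\C\oplus I$, where $I$ is an injective (infinite dimensional) $G$-module.
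\end{stm}

\begin{proof}
Let $S\subset N$ be the subgroup generated by $\fs$. By \cite[Theorem 1.1(3)]{SS1}, $S$ is splitting in $G$. This means that $\C$ is a direct summand of $\C[G/S]$; equivalently, restriction to $S$ is injective on all Ext groups. Hence $\C[G/N]=\C\oplus I$, and it suffices to prove that $I^h$ is free over $\Lambda$.

We claim that this follows if $I^h$ is acyclic for each of the differentials $x=e$, $f$, $e+f$. Indeed, split off the free part of $I^h$, compatibly with the weights of $T$. What remains has the form $M_0\oplus M_1$, where $e$ and $f$ map $M_0$ to $M_1$ and kill $M_1$. Acyclicity says that $e,f,e+f\colon M_0\to M_1$ are bijective. The automorphism $y=e^{-1}f$ shifts weights by $-2\alpha$, so $M_0$ is a free $\C[y^{\pm1}]$-module. Since $1+y$ is bijective, $M_0=0$.

It remains to show that the cohomology of $x$ on $\C[G/N]^h$ is $\C$. Filter $\C[G/N]$ by the powers of the ideal generated by the odd functions. The leading term of $x$ is the Koszul differential of a section of the odd tangent bundle over $G_\ev/N_\ev$, namely $g\mapsto\Ad(g^{-1})x\bmod\fl_\od$. Let $\mathcal Z$ be its scheme of zeros. The derivative of the section at the base point is, up to sign,
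$$
\ad x\colon(\fg/\fl)_\ev\to(\fg/\fl)_\od .
$$
If $gN_\ev\in\mathcal Z$, then $\Ad(g^{-1})x\in U$, because this element of $\fl_\od$ has semisimple square.

\underline{$x=e+f$}. Here $x^2=h$. If $gN_\ev\in\mathcal Z$, then $g$ normalizes $\C h$, hence $\fl$, hence $\fs$. So $\mathcal Z$ is the base point. As $(\ad x)^2=\ad h$ is invertible on $\fg/\fl$, the zero is simple. Thus the Koszul cohomology is $\C$.

\underline{$x=e$} (the case $x=f$ is symmetric). For an even root $\beta$ with $(\alpha,\beta)\neq0$, exactly one of $\alpha\pm\beta$ is a root. So the stabilizer $P$ of the line $\C e$ in $G_\ev$ is a parabolic subgroup with Levi factor $L_\ev$. If $gN_\ev\in\mathcal Z$, then $\Ad(g^{-1})e\in\C e\cup\C f$. If these two lines are conjugate under $G_\ev$, they are $T$-fixed points of $G_\ev/P$, so they are exchanged by an element of the Weyl group, which lifts to $N_\ev$. Hence the points of $\mathcal Z$ form the affine space $P/L_\ev$.

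The kernel of the derivative is the tangent space of $P/L_\ev$. So $\mathcal Z$ is smooth, and the Koszul cohomology is the exterior algebra of the dual of the bundle $\coker(\ad e)$ on $\mathcal Z$. Since $\fg/\fl$ is a projective $\fs$-module, it is acyclic for $\ad e$. Therefore $\ad e$ maps this cokernel isomorphically onto the tangent bundle of $\mathcal Z$.

The next differential in the spectral sequence is a derivation. It sends a function $\varphi$ on $\mathcal Z$ to the form $v\mapsto\pm[e,v]\varphi$. Under the above isomorphism it is the de Rham differential of $\mathcal Z$, whose cohomology is $\C$.
\end{proof}

Choose a one-parameter subgroup $\gamma$ of $T$ with centralizer $L$. A generic one in the smallest torus whose Lie algebra contains $h$ will do. Let $Q$ be the corresponding parabolic subgroup, with Lie superalgebra $\fl\oplus\fu$, and let $E=R\Gamma(G/Q,\cO)\in\cD$.

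\begin{stm}{3.4. Lemma}
The character $\sum(-1)^i\ch H^i(G/Q,\cO)$ of $E$ is a positive integer $j$.
\end{stm}

\begin{proof}
Choose a Borel subalgebra inside $\fl\oplus\fu$ for which $\alpha$ is positive; then $\alpha$ is simple. Let $W$ be the Weyl group of $\fg_\ev$, let $\rho=\rho_\ev-\rho_\od$, and put
$$
\Delta=\prod_{\beta>0\text{ even}}(e^{\beta/2}-e^{-\beta/2})\Big/\prod_{\beta>0\text{ odd}}(e^{\beta/2}+e^{-\beta/2}).
$$
Filter $\cO$ by the powers of the odd ideal and apply Bott's theorem, as in \cite[Proposition 1]{GS}. This gives
$$
\ch E^*=\Delta^{-1}\sum_{w\in W}\sgn(w)\,w\Big(e^\rho\prod_\beta(1+e^{-\beta})^{-1}\Big),
$$
where $\beta$ runs over the positive odd roots of $\fl$. Factors with $\beta\neq\alpha$ occur only if $\fg'=\fosp(1|2n-2)$. In that case, sum first over the Weyl group of $\fg'$; the denominator identity for $\fg'$ shows that these factors may be omitted.

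The Kac--Wakimoto denominator identity (\cite{KW}; see also \cite[formula (1)]{Go}) states that
$$
\Delta=\sum_{w\in W^\#}\sgn(w)\,w\big(e^\rho/(1+e^{-\alpha})\big)
$$
for a certain subgroup $W^\#\subset W$. Since $\Delta$ is skew under $W$, we get $j=[W:W^\#]$.
\end{proof}

\ssec{3.5. Proof of Theorem 0.4.1(ii)}
For a module $M$ put $\Psi(M)=\dim(I\otimes M)^G$. By Proposition 3.3 and Frobenius reciprocity,
$$
\dim M^G=\dim M^N-\Psi(M).
$$
Since $I$ is injective, $\Psi$ is additive on exact sequences. So it extends to the Grothendieck group, and for every $C\in\cD$
$$
\Psi(C)=\chi_k(N;C)-\chi_k(G;C)\qquad\text{for large }k.
$$
The characters of simple modules, taken up to parity, are linearly independent. So Lemma 3.4 gives $\Psi(E\otimes M)=j\Psi(M)$.

By Frobenius reciprocity, $H^*(G;E\otimes M)=H^*(Q;M)$. By the Hochschild--Serre theorem, this is the $L$-cohomology of the cochain complex of $\fu$ with coefficients in $M$. The terms of that complex are $S^i(\Pi\fu^*)\otimes M$. Only the part of $\gamma$-weight zero contributes, and this part is finite dimensional. As $h$ is invertible on $\fu$, the terms with $i\geq1$ are projective $L$-modules. Therefore, for large $k$,
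$$
j\Psi(M)=\chi_k(N;E\otimes M)-\chi_k(L;M)-\sum_{i\geq1}(-1)^i\dim\big(S^i(\Pi\fu^*)\otimes M\big)^L.\eqno{(3.3)}
$$

Truncating an injective resolution of $E$, we get a triangle $Y[-k_0]\to E\to P$, where $Y$ is a module and $P$ is perfect. For large $k$,
$$
\chi_k(N;E\otimes M)=(-1)^{k_0}\chi_{k-k_0}(N;Y\otimes M)+\sum_i(-1)^i\dim(P^i\otimes M)^N .
$$
Substitute this in $(3.3)$ and put $M=S^nV$. By Proposition 3.2 and 1.4(b), the right side becomes a PQP in $(n,k)$. By 1.4(c), $\Psi(S^nV)$ is a PQP in $n$. So is $\dim(S^nV)^N$, and hence so is $\dim(S^nV)^G$. Now 1.4(a) completes the proof. \qed

\end{document}
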